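# All fluid limits of the Bitcoin-inspired infinite-server queue, with an optimal error bound uniform in the service law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frolkova and Mandjes proved that the infinite-server queue with FIFO-batch departures, renewal arrivals and exponential service times has a random fluid limit. We remove every assumption on the service law, identify all possible fluid limits, and give a necessary and sufficient condition for convergence. For renewal arrivals we also prove a non-asymptotic path approximation with error of order $\sqrt T$ over a horizon $T$, uniformly over all service laws. This order is optimal for non-deterministic arrivals, and it is attained if and only if the inter-arrival variance is finite.

## 1. Introduction and results

### 1.1 The model and previous work

Customers arrive at times $0\le S_1\le S_2\le\cdots$, and $A(t)=\#\{i:S_i\le t\}<\infty$. Customers with $S_i=0$ form the initial queue. The service times $D_i\in[0,\infty]$ are i.i.d. with distribution function $F$, and independent of $A$. Service starts on arrival. A customer who completes service leaves together with all earlier customers. The queue length is therefore
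$$
Q(t)=A(t)-\max\{i:S_i+D_i\le t\}.
$$
Empty maxima and suprema are $0$. Weak convergence of processes refers to the $J_1$ topology on $D[0,\infty)$.

The main theorem of Frolkova and Mandjes, with the arrival rate normalised to one, is the following.

**Theorem FM** [1, Theorem 1]. *Suppose that arrivals are renewal with rate one and that service times are exponential with mean $\rho\to\infty$. Suppose that $Q(0)/\sqrt\rho\Rightarrow x_0$, where $x_0$ is deterministic or absolutely continuous. Then $Q(\sqrt\rho\,\cdot)/\sqrt\rho$ converges weakly to the Markov process that starts at $x_0$, grows at unit speed, and jumps from $x$ at rate $x$ to a uniform point of $(0,x)$.*

We call this limit the *FM process*. To my knowledge, Theorem FM is the strongest fluid limit theorem known for this model, and no convergence rate is known for it.

Some related results are available. Fralix [2] obtained stationary and time-dependent distributions for variants of the model, including one with time-varying Poisson arrivals and general service. Talak and Modiano [3] computed the mean of the related age of information in the $G/G/\infty$ queue. Functional limit theorems for perturbed random walks such as $S_i+D_i$ appear in [4, 5], but there the law of the perturbation does not change with the scale. The limits below are of extremal shot noise type, a class studied in [6].

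### 1.2 The limit processes

Let $\mathcal H$ be the set of nondecreasing right-continuous functions $H:[0,\infty)\to[0,\infty]$. Write $H_n\to H$ for convergence at every continuity point $x>0$ of $H$. By Helly's theorem, every sequence in $\mathcal H$ has a convergent subsequence. For $u>0$ put $H^{-1}(u)=\inf\{x\ge0:H(x)\ge u\}\in[0,\infty]$.

For a finite-valued $\Lambda\in\mathcal H$ and a locally finite set $\Xi$ of points in the plane, define
$$
L[\Lambda,H,\Xi](t)=\sup\{s:(s,u)\in\Xi\cap(0,\infty)^2,\ \Lambda^{-1}(s)+H^{-1}(u)\le t\}. \tag{1}
$$
We call $u$ the *mark* of the point $(s,u)$, and $\Lambda^{-1}(s)+H^{-1}(u)$ its *completion time*. Let $\Pi$ be a unit-rate Poisson process on $(0,\infty)^2$, independent of $\Lambda$ if $\Lambda$ is random. Set
$$
X_{\Lambda,H}=\Lambda-L[\Lambda,H,\Pi],
$$
and write $X_H$ when $\Lambda(t)=t$.

If $H$ is finite, the points $(t,z)=(s+H^{-1}(u),H^{-1}(u))$ form a Poisson process with intensity $dt\,dH(z)$ on $\{z<t\}$. At such a point $X_H$ moves to $\min(X_H(t-),z)$. Thus $X_H$ grows at unit speed and jumps from $x$ at rate $H(x)$, to a level with distribution function $H(\cdot)/H(x)$ on $[0,x]$.

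In the same way, $H(x)=x$ and $\Lambda(t)=x_0+t$ give the FM process. Indeed, the pairs $(t,\Lambda(t)-s)$, with $t$ the completion time, form a unit-rate Poisson process on $\{(t,z):0<z<\Lambda(t)\}$. At the other extreme, $H=\infty\cdot\mathbf 1_{[c,\infty)}$ gives the deterministic path $t\wedge c$.

A distribution function $F$ itself belongs to $\mathcal H$. The area-preserving map $(s,u)\mapsto(s/n,nu)$ shows that
$$
X_F(n\,\cdot)/n\overset d=X_{nF(n\,\cdot)}. \tag{2}
$$

### 1.3 New results

Consider systems indexed by real numbers $n\to\infty$, and put
$$
\bar A_n(t)=A_n(nt)/n,\qquad \bar Q_n(t)=Q_n(nt)/n,\qquad H_n(x)=nF_n(nx).
$$

**Theorem 1 (all fluid limits).** *Suppose that $\bar A_n\Rightarrow\Lambda$, where $\Lambda$ is continuous and possibly random.*

*(a) Suppose that $H_n\to H$, and that either $\Lambda(0)=0$ a.s., or $H$ is continuous with $H(0)=0$. Then $\bar Q_n\Rightarrow X_{\Lambda,H}$.*

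*(b) If $\Lambda(0)=0$ a.s., then the sequence $(\bar Q_n)$ is relatively compact, whatever the service laws are.*

*(c) If $\Lambda(t)=t$, then $\bar Q_n$ converges weakly if and only if $H_n$ converges. The possible limits are exactly the processes $X_H$, $H\in\mathcal H$, and these have distinct laws.*

Theorem FM is the special case $n=\sqrt\rho$, $H_n(x)=n(1-e^{-x/n})\to x$ and $\Lambda(t)=x_0+t$. No restriction on $x_0$ is needed. Nor do the arrivals have to be renewal or stationary.

**Corollary 2.** *Let the queue start empty, with rate-one renewal arrivals and service times distributed as $\rho V$, where $V$ has a fixed distribution function $F$. The following are equivalent.*

1. *For some scale $n(\rho)\to\infty$, the process $Q(n\,\cdot)/n$ has a non-deterministic weak limit as $\rho\to\infty$.*
2. *$F(0)=0$, and $F$ is regularly varying at $0$ with some index $\alpha\in[0,\infty)$.*

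*In this case the limit is $X_H$ with $H(x)=\kappa x^\alpha$ for some $\kappa>0$.*

Our main result is quantitative. For càdlàg functions $f,h$, let
$$
d_T(f,h)=\inf_\theta\ \sup_{t\le T}\big(|\theta(t)-t|+|f(t)-h(\theta(t))|\big),
$$
where $\theta$ ranges over the increasing homeomorphisms of $[0,\infty)$. Then $f_n\to f$ in $J_1$ if and only if $d_T(f_n,f)\to0$ for all $T$ [8, Proposition 3.5.3].

**Theorem 3 (optimal uniform approximation).** *Let $S_i=\xi_1+\dots+\xi_i$, where the $\xi_i>0$ are i.i.d. with mean $1$. Write $m=\mathbb E\xi_1^2=1+\sigma^2$.*

*(a) There is an absolute constant $C$ with the following property. If $m\le T<\infty$, then for every service law $F$ there is a coupling of $Q$ and $X_F$ such that*
$$
\mathbb P\big(d_T(Q,X_F)>y\big)\le \frac{CmT}{y^2}\qquad\text{for all }y>0. \tag{3}
$$
*In particular, $\mathbb E\,d_T(Q,X_F)\le2\sqrt{CmT}$.*

*(b) Let $w(T)=\sup_F\inf\mathbb E\,d_T(Q,X_F)$, the infimum being over couplings. For every $\sigma\in[0,\infty]$,*
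$$
\liminf_{T\to\infty}w(T)/\sqrt T\ge\sigma/\sqrt{2\pi}.
$$

*Thus $w(T)=O(\sqrt T)$ if and only if $\sigma<\infty$, and $w(T)$ has exact order $\sqrt T$ when $0<\sigma<\infty$.*

By (2), on the fluid scale (3) reads
$$
\mathbb P\big(d_T(\bar Q_n,X_{H_n})>\varepsilon\big)\le \frac{CmT}{n\varepsilon^2}\qquad(nT\ge m).
$$
For a fixed arrival law, the fluid approximation therefore has error $O(n^{-1/2})$ on bounded intervals and remains valid on horizons $T=o(n)$, uniformly in the service law.

For exponential service a short separate argument gives the exact rate in Theorem FM itself, without a time change.

**Proposition 4.** *Let service times be exponential with mean $\rho=n^2$, and fix $T>0$. Let $x_0\ge0$ be a random variable defined jointly with the arrivals, and put $\varepsilon_n=\sup_{t\le T}|\bar A_n(t)-x_0-t|$. The FM process $X$ started at $x_0$ can be coupled with the queue so that*
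$$
\mathbb E\Big[1\wedge\sup_{t\le T}|\bar Q_n(t)-X(t)|\Big]\le(1+T)\,\mathbb E\varepsilon_n+1/n .
$$
*For the arrivals of Theorem 3 with $0<\sigma<\infty$, and $x_0=0$, the infimum of the left side over couplings has exact order $\rho^{-1/4}$.*

Theorem 1 is proved by the point-process method of extreme value theory [7]. Theorem 3 needs a finer construction, because moving arrivals can reorder completions and so create or erase large jumps of $Q$. We displace each arrival only by an amount of bounded mean. We then couple the displaced process with a Poisson process at all thinning levels at once.

## 2. Proofs of Theorem 1 and Corollary 2

### Proof of Theorem 1(a)

Let $U_i$ be i.i.d. uniform on $(0,1)$ and independent of the arrivals. We may take $D_i/n=H_n^{-1}(nU_i)$. Since $\bar A_n^{-1}(i/n)=S_i/n$, we have exactly
$$
\bar Q_n=\bar A_n-L_n,\qquad L_n=L[\bar A_n,H_n,\Pi_n],\qquad \Pi_n=\{(i/n,nU_i):i\ge1\}.
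$$
By the Poisson limit theorem, $\Pi_n\Rightarrow\Pi$ vaguely on $[0,\infty)^2$ [7, Proposition 3.21]. By independence and Skorokhod's representation theorem, we may assume that a.s. $\bar A_n\to\Lambda$ locally uniformly and $\Pi_n\to\Pi$, with $\Pi$ independent of $\Lambda$. Put $L=L[\Lambda,H,\Pi]$.

*Truncation.* Fix $T$, an integer $K>\Lambda(T+1)$, and an integer $M\ge1$. Define $L^M$ and $L_n^M$ using only the points with mark at most $M$. Let $\Gamma^M$ and $\Gamma_n^M$ be the lengths of the longest gaps left in $[0,K]$ by the first coordinates of these points.

The completion time is nondecreasing in both coordinates. So if a point with mark greater than $M$ has completed, then so has every point to its left with mark at most $M$. Hence, on $[0,T+1]$ and for large $n$,
$$
0\le L-L^M\le\Gamma^M,\qquad 0\le L_n-L_n^M\le\Gamma_n^M. \tag{4}
$$
Almost surely $\Gamma^M\to0$ as $M\to\infty$. In particular $L$ is càdlàg.

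*Convergence of the remaining points.* For large $n$, the points of $\Pi_n$ and $\Pi$ in $[0,K]\times[0,M]$ can be listed so that $(s_{n,j},u_{n,j})\to(s_j,u_j)$. Thus $\Gamma^M_n\to\Gamma^M$.

Almost surely each $s_j$ is a continuity point of $\Lambda^{-1}$ and each $u_j$ is a continuity point of $H^{-1}$. Inverses of convergent monotone functions converge continuously at such points. So the completion times satisfy $c_{n,j}\to c_j$ in $[0,\infty]$.

The finite $c_j$ are a.s. positive and distinct. To see this, note that $\Lambda^{-1}$ is strictly increasing on $(\Lambda(0),\infty)$ wherever it is finite, because $\Lambda$ is continuous. If $\Lambda(0)>0$, the hypothesis on $H$ gives the same property for $H^{-1}$ on $(0,\infty)$. By Fubini's theorem, each finite level set of $\Lambda^{-1}(s)+H^{-1}(u)$ therefore has area zero.

*The time change.* For large $n$, let $\theta_n$ be the piecewise linear homeomorphism that sends $c_{n,j}$ to $c_j$ for each finite $c_j$, and has slope one thereafter. Then $\theta_n$ tends uniformly to the identity, and $L_n^M-L^M\circ\theta_n\to0$ uniformly on $[0,T]$. By (4) and continuity of $\Lambda$,
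$$
\limsup_n d_T(\bar Q_n,X_{\Lambda,H})\le\Gamma^M.
$$
Letting $M\to\infty$ proves (a). ∎

### Proof of Theorem 1(b) and (c)

Part (b) follows from (a) and Helly's theorem.

For $0\le x\le t$, we have $X_H(t)\ge x$ exactly when $\Pi$ has no point with $t-x<s\le t$ and $u\le H(t-s)$. Hence
$$
\mathbb P(X_H(t)\ge x)=e^{-\tilde H(x)},\qquad \tilde H(x)=\int_0^xH(v)\,dv. \tag{5}
$$
By right-continuity, $\tilde H$ determines $H$, so the law of $X_H$ determines $H$. If $\bar Q_n$ converges, then by (a) all subsequential limits of $H_n$ coincide, and $H_n$ converges. The converse is (a).

Finally, a given $H$ is obtained by taking $F_n(x)=\min(1,H(x/n)/n)$ for $x<n^2$ and $F_n(x)=1$ for $x\ge n^2$. ∎

### Proof of Corollary 2

Put $\delta=n/\rho$ and $\tilde F(z)=\int_0^zF$. Then $H_n(x)=nF(\delta x)$. By (5) and the deterministic example in Section 1.2, $X_H$ is non-deterministic exactly when $H$ takes a value in $(0,\infty)$.

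Assume condition 2, and choose $\delta$ so that $\rho\tilde F(\delta)=1$. Then $\delta\to0$, and Karamata's theorem gives $n\sim(\alpha+1)/F(\delta)\to\infty$. Thus $H_n(x)\to(\alpha+1)x^\alpha$, and condition 1 holds.

Assume condition 1. Then $H_n\to H$, and $H$ is positive and finite at two continuity points $0<x_1<x_2$. So $F(\delta x_1)>0$ eventually, while $F(\delta x_2)\to0$. In particular $F(0)=0$.

The left endpoint $d$ of the support of $F$ must be $0$, since otherwise $F(\delta x_2)\ge F(dx_2/x_1)>0$ eventually. It follows that $\delta\to0$.

By bounded convergence and Fatou's lemma,
$$
\rho\tilde F(\delta x)=\int_0^xH_n\longrightarrow\tilde H(x)
$$
for all $x$ except possibly $\sup\{x:H(x)<\infty\}$. Consider the minimum of $k$ independent variables with distribution function $\tilde F\wedge1$, divided by $\delta(k)$. The last display shows that it converges to a nondegenerate law on $[0,\infty)$.

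We now use the Fisher–Tippett–Gnedenko theorem [7, Propositions 0.3 and 1.13]. A nondegenerate limit law for minima that is bounded below is of Weibull type, and the underlying distribution function is then regularly varying at its left endpoint with positive index. So $\tilde F$ is regularly varying at $0$ with some index $\beta>0$.

The monotone density theorem [9, Theorem 1.7.2b] gives $F(z)\sim\beta\tilde F(z)/z$. Thus $F$ is regularly varying with index $\alpha=\beta-1$, and $\alpha\ge0$ by monotonicity. Finally, $H(x)/H(x_1)=\lim F(\delta x)/F(\delta x_1)=(x/x_1)^\alpha$ at continuity points $x$. ∎

## 3. A coupling at all thinning levels

In this section and the next, $m<\infty$, and $C$ denotes absolute constants. We write $\mathcal L$ for a law and $d_{TV}$ for total variation distance.

Put $S_0=0$. Lorden's inequality [10] states that $\sum_{k\ge0}\mathbb P(S_k\le x)\le x+m$ for $x\ge0$. By the strong Markov property it follows that
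$$
\sum_{k\ge0}\mathbb P(S_k\in[z,z+x])\le x+m\qquad(z\in\mathbb R,\ x\ge0). \tag{6}
$$

Let $\eta$ have the equilibrium density $\mathbb P(\xi_1>x)$, $x>0$, so that $\mathbb E\eta=m/2$. Let $\cdots<a_{-1}\le0<a_0<a_1<\cdots$ be the two-sided stationary renewal process. We use its standard properties:

- it has unit intensity, and its law is invariant under translations and reflection;
- $a_0$ has the law of $\eta$;
- the increments $a_i-a_{i-1}$, $i\ge1$, are i.i.d. copies of $\xi_1$, independent of $(a_i)_{i\le0}$.

We realise the arrival times as $S_i=a_i-a_0$. Attach to each $i\in\mathbb Z$ a uniform variable $U_i$ on $(0,1)$ and a copy $\eta_i$ of $\eta$, all independent of each other and of $(a_i)$. Define
$$
\zeta_i=\eta_i\mathbf 1\{U_i\eta_i\le1\},\qquad b_i=a_i-\zeta_i,\qquad \Xi=\{(b_i,U_i):i\in\mathbb Z\}.
$$
The process $\Xi$ is stationary in its first coordinate and has unit intensity on $\mathbb R\times(0,1)$. The truncation in the definition of $\zeta_i$ ensures that
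$$
\mathbb P(\zeta_i>y)\le\mathbb P(\eta_i>y)\,\mathbb P(U_i<1/y)\le\frac{m}{2y^2}. \tag{7}
$$

The goal of this section is the following statement.

**Proposition 5.** *Let $W=2^M$, with $M\ge0$ an integer. One can couple $\Xi$ with a unit-rate Poisson process $\Pi$ so that, for each $y>0$, the following holds with probability at least $1-CmW/y^2$:*

$(*)$ *For every point $(s,u)\in(y,W]\times(0,1]$ of either process, the other process has a point $(s',u')$ with $s-y\le s'\le s$ and $u'\le u$.*

We need three lemmas. The first is a standard sequential form of maximal coupling, as in Berbee [11].

**Lemma 6.** *Let $(Z_j)_{j\ge1}$ be Polish-valued variables adapted to $(\mathcal F_j)_{j\ge0}$, and let $\pi_j$ be probability laws. On an extended space there are variables $Z'_j\sim\pi_j$ such that $Z'_j$ is independent of $\mathcal F_{j-1}\vee\sigma(Z'_1,\dots,Z'_{j-1})$ and*
$$
\mathbb P(Z_j\ne Z'_j\mid\mathcal F_{j-1})=d_{TV}\big(\mathcal L(Z_j\mid\mathcal F_{j-1}),\pi_j\big).
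$$

*Proof.* Conditionally on $\mathcal F_{j-1}$, couple $Z_j$ maximally with $\pi_j$, using a fresh independent uniform variable. Conditioning also on the earlier auxiliary uniforms does not change the conditional law of $Z_j$. So the conditional law of $Z'_j$ given all earlier information is $\pi_j$. ∎

The second lemma is a smoothed form of Rényi's theorem on geometric sums. The comparison of a sum with its equilibrium transform follows Peköz and Röllin [12].

**Lemma 7.** *Let $0<u\le1$ and $G=S_\nu$, where $\mathbb P(\nu=k)=u(1-u)^{k-1}$ for $k\ge1$. If $\nu$, $\eta$ and the walk are independent, then*
$$
d_{TV}\big(\mathcal L(G+\eta),\mathrm{Exp}(u)\big)\le\tfrac52mu,
$$
*where $\mathrm{Exp}(u)$ is the exponential law with rate $u$.*

*Proof.* Let $G'=S_{\nu-1}+\eta$. Its law is $u\mathcal L(\eta)+(1-u)\mathcal L(G+\eta)$, which is within distance $u$ of $\mathcal L(G+\eta)$.

The density of $S_k+\eta$ at $t$ is $\mathbb P(S_k\le t<S_{k+1})$. Summing over $k$ shows that $G'$ has density $u\,\mathbb P(G>t)$.

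Put $\psi(t)=\mathbb P(G'>t)$ and $r(t)=\psi(t)-\mathbb P(G>t)$. Then $\int_0^\infty|r|\le\mathbb E|G'-G|\le1+m/2$. Also $\psi'=-u\psi+ur$ a.e. and $\psi(0)=1$, so
$$
\psi(t)-e^{-ut}=\int_0^tue^{-u(t-s)}r(s)\,ds.
$$
Hence $\int_0^\infty|\psi(t)-e^{-ut}|\,dt\le\int_0^\infty|r|$, and
$$
d_{TV}\big(\mathcal L(G'),\mathrm{Exp}(u)\big)=\frac u2\int_0^\infty|\mathbb P(G>t)-e^{-ut}|\,dt\le u(1+m/2).
$$
Add the two bounds and use $m\ge1$. ∎

Write $\Xi_R=\Xi\cap R$, and let $\Xi_{>t}$ be the part of $\Xi$ with first coordinate greater than $t$. Let $\mathrm{Poi}_R$ be the law of a unit-rate Poisson process on $R$.

**Lemma 8.** *For $t\in\mathbb R$, $0<u\le1$ and $R=(t-1/u,t]\times(0,u]$,*
$$
d_{TV}\big(\mathcal L(\Xi_{>t},\Xi_R),\ \mathcal L(\Xi_{>t})\otimes\mathrm{Poi}_R\big)\le12mu.
$$

*Proof.* We may assume $mu\le1$. Translate and reflect the time axis. Within this proof, therefore, $b_i=a_i+\zeta_i$ and $R=(0,1/u]\times(0,u]$, and we condition on the points with $b_i\le0$. Those points are determined by $\mathcal F_0=\sigma(a_i,U_i,\eta_i:i\le0)$.

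The expected number of indices $i\le0$ that contribute a point to $R$ is at most
$$
u\Big(1+\int_0^\infty\mathbb P(\eta>s)\,ds\Big)\le\tfrac32mu. \tag{8}
$$

Let $i_1<i_2<\cdots$ be the positive indices with $U_i\le u$, and set $i_0=0$. For $k\ge1$ put $G_k=a_{i_k}-a_{i_{k-1}}$ and $\eta'_k=\eta_{i_k}$, and set $\eta'_0=-a_0$. The variables $G_k$, $\eta'_k$, $U_{i_k}$, $k\ge1$, are mutually independent and independent of $\mathcal F_0$. They are distributed as $G$, as $\eta$, and uniformly on $(0,u)$, respectively. Set
$$
Z_k=G_k+\eta'_k-\eta'_{k-1},\qquad\text{so that}\qquad Z_1+\dots+Z_k=a_{i_k}+\eta'_k .
$$
Let $\mathcal F_k$ be generated by $\mathcal F_0$ and $(G_j,\eta'_j)_{1\le j\le k}$.

Translating $\mathrm{Exp}(u)$ by $x$ changes it by at most $u|x|$ in total variation. By Lemmas 6 and 7 and Markov's inequality, there are i.i.d. $\mathrm{Exp}(u)$ variables $Z'_k$, independent of $\mathcal F_0$ and the marks $U_{i_k}$, with
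$$
\mathbb P\big(Z_k\ne Z'_k\text{ or }\eta'_k>1/u\ \big|\ \mathcal F_{k-1}\big)\le3mu+u|\eta'_{k-1}|. \tag{9}
$$

Let $K=\min\{k:G_1+\dots+G_k>1/u\}$. By (6), $\mathbb EK=1+u\,\mathbb EA(1/u)\le3$. The event $\{K\ge k\}$ belongs to $\mathcal F_{k-1}$ and is independent of $\eta'_{k-1}$. So the event in (9) occurs for some $k\le K$ with probability at most $\frac72mu\,\mathbb EK\le\frac{21}2mu$.

If it does not occur, then $b_{i_k}=Z'_1+\dots+Z'_k$ for $k\le K$, and both sides exceed $1/u$ for $k\ge K$. The points in $R$ with positive index then coincide with the points in $R$ of
$$
\{(Z'_1+\dots+Z'_k,\ U_{i_k}):k\ge1\}.
$$
This is a unit-rate Poisson process on $(0,\infty)\times(0,u]$, independent of $\mathcal F_0$. Adding (8) proves the lemma. ∎

### Proof of Proposition 5

*Construction.* Partition $(0,W]\times(0,1]$ into boxes. For $0\le l<M$, the boxes of level $l$ are
$$
(k2^l,(k+1)2^l]\times(2^{-l-1},2^{-l}],\qquad 0\le k<W2^{-l}.
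$$
Each has area $1/2$. The single box of level $M$ is $(0,W]\times(0,1/W]$. The *parent* of a box of level $l<M$ is the box of level $l+1$ whose time interval contains its own.

Order the boxes by decreasing right endpoint, breaking ties by decreasing level. Apply Lemma 6 to the configurations $\Xi_B$ in this order, with their natural filtration and target laws $\mathrm{Poi}_B$. The resulting configurations are independent, so together they form a Poisson process $\Pi$. Extend it independently to the rest of the quadrant. Call $B$ *bad* if $\Xi_B\ne\Pi_B$.

*The probability of a bad box.* We claim that a box $B$ of level $l$ satisfies
$$
\mathbb P(B\text{ is bad})\le72m2^{-l}. \tag{10}
$$
Let $t$ be the right endpoint of $B$. An earlier box that meets $\{s\le t\}$ has $t$ in its time interval. Its level exceeds $l$, either by the tie-breaking rule or because the multiple $t$ of $2^l$ is interior to that interval.

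Consequently $B$, and the parts of all earlier boxes that lie in $\{s\le t\}$, are covered by the disjoint rectangles
$$
R_0=(t-2^l,t]\times(0,2^{-l}],\qquad R_j=(t-2^{l+j},t-2^{l+j-1}]\times(0,2^{-(l+j-1)}],\quad 1\le j\le M-l.
$$
Each has the shape required by Lemma 8 and lies to the left of the preceding ones. Their heights sum to at most $3\cdot2^{-l}$. Replace their contents by independent Poisson configurations one at a time, starting from the left. Lemma 8 and the triangle inequality give
$$
d_{TV}\Big(\mathcal L\big(\Xi_{>t},(\Xi_{R_j})_j\big),\ \mathcal L(\Xi_{>t})\otimes\bigotimes_j\mathrm{Poi}_{R_j}\Big)\le36m2^{-l}.
$$

Let $Y$ denote the contents of the earlier boxes. Under the product law just displayed, the content of $B$ is Poisson and independent of $Y$. The marginal laws of $Y$ under the two measures also differ by at most $36m2^{-l}$. Hence
$$
d_{TV}\big(\mathcal L(Y,\Xi_B),\ \mathcal L(Y)\otimes\mathrm{Poi}_B\big)\le72m2^{-l}.
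$$
By Lemma 6, the left side equals $\mathbb P(B\text{ is bad})$. This proves (10).

*Bypassing the bad boxes.* The proposition is trivial for $y\ge W$, and for $y<26$ if $C$ is large. Otherwise choose an integer $0\le r<M$ with $26\cdot2^r\le y<52\cdot2^r$.

Call a bad box of level $l$ *harmful* in either of two cases:

- $l\ge r$;
- $l<r$, and the $6(r-l)$ boxes of level $l+1$ immediately to the left of its parent all exist and contain no point of $\Pi$.

The boxes in the second case come later in the order. Their Poisson contents are therefore independent of the event that the given box is bad. By (10), the probability that some box is harmful is at most
$$
72mW\Big(\sum_{l\ge r}4^{-l}+\sum_{l<r}4^{-l}e^{-3(r-l)}\Big)\le114\,mW4^{-r}\le \frac{CmW}{y^2}.
$$

Suppose that no box is harmful. Take a point $(s,u)\in(y,W]\times(0,1]$ of either process. If its box is bad, that box has level $l<r$. Move to a point of $\Pi$ in the $6(r-l)$ boxes just described. This lowers the mark, raises the level by one, and moves left by at most $(6(r-l)+1)2^{l+1}$. Repeat while the current box is bad.

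The total allowance for these moves is at most
$$
\sum_{j\ge1}(6j+1)2^{r-j+1}=26\cdot2^r\le y<s,
$$
so the required boxes exist at each step. By level $r$ at the latest we reach a box that is not bad. The point reached belongs to both processes, which proves $(*)$. ∎

## 4. Proof of Theorem 3(a)

It remains to undo the displacement of the arrivals. The following deterministic lemma supplies the time change.

**Lemma 9.** *Let $f,h$ be nondecreasing càdlàg functions on $[0,\infty)$, and let $z>0$. Call $t,s\ge0$ partners if $|t-s|+|f(t)-h(s)|\le z$. Suppose that every $t$ has a partner $s$, every $s$ has a partner $t$, and $|f(0)-h(0)|\le z$. Then some increasing homeomorphism $\theta$ of $[0,\infty)$ satisfies*
$$
|\theta(t)-t|+|f(t)-h(\theta(t))|\le6z\qquad\text{for all }t\ge0.
$$

*Proof.* Put $\Phi(t)=t+f(t)$ and $\Psi(s)=s+h(s)$. Define $t_0=0$ and
$$
t_{k+1}=\inf\{t:\Phi(t)\ge\Phi(t_k)+3z\},\qquad s_k=\inf\{s\ge0:\Psi(s)\ge\Phi(t_k)-z\}.
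$$
Then $s_0=0$. Since $t_k$ has a partner, $|\Psi(s_k)-\Phi(t_k)|\le z$. Both sequences therefore increase strictly to infinity. Let $\theta$ be piecewise linear with $\theta(t_k)=s_k$.

For $t\in[t_k,t_{k+1})$ we have $\Phi(t)-\Phi(t_k)\in[0,3z]$. For $s\in[s_k,s_{k+1})$ we have $\Psi(s)<\Phi(t_{k+1})-z$, so every partner of $s$ is less than $t_{k+1}$. It follows that $\Psi(s)-\Phi(t_k)\in[-z,4z]$. Hence $|\Psi(\theta(t))-\Phi(t)|\le4z$ for all $t$.

If $s$ is a partner of $t$, monotonicity of $h$ gives
$$
|\theta(t)-s|+|h(\theta(t))-h(s)|=|\Psi(\theta(t))-\Psi(s)|\le5z.
$$
The triangle inequality completes the proof. ∎

Choose a power of two $W$ with $43T\le W<86T$, and put $N=2W$. Use the coupling of Proposition 5. Set $D_i=F^{-1}(U_i)$ and construct $X_F$ from $\Pi$. Write
$$
\ell_\Xi=L[\mathrm{id},F,\Xi],\qquad \ell_\Pi=L[\mathrm{id},F,\Pi],\qquad\text{so that}\qquad X_F(t)=t-\ell_\Pi(t).
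$$
For $1\le i\le N$, let $c_i=S_i+D_i$ and $c'_i=b_i+D_i$ be the true and the displaced completion times. For $t\in\mathbb R$, put
$$
I(t)=\max\{1\le i\le N:c_i\le t\},\qquad I'(t)=\max\{1\le i\le N:c'_i\le t\}.
$$
In Steps 1–3, $y$ is a fixed integer with $1\le y\le T$.

### Step 1: a good event

Call a pair $6y<i<j\le N$ *critical* if $D_i,D_j<\infty$,
$$
|c_j-c_i|\le\eta_i+\eta_j,\qquad\text{and}\qquad U_k>U_i\vee U_j\ \text{ for all }k\in[i-6y,i-5y].
$$
Let $(U,\eta)$ and $(U',\eta')$ be independent copies of $(U_1,\eta_1)$. The walk is independent of all these variables. For fixed $i$, summing over $j$ and using (6) bounds the expected number of critical pairs by
$$
\mathbb E\Big[(1-U\vee U')^{y+1}\big(2(\eta+\eta')+m\big)\Big]=\frac{6m}{(y+2)(y+3)}. \tag{11}
$$
This bound does not depend on $F$.

Consider the following four events:

1. $a_0\le y$, and $|S_i-i|\le y$ for $0\le i\le N$.
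2. $\zeta_i\le y$ whenever $a_i\in(0,3W]$ or $b_i\in(0,W]$.
3. There is no critical pair.
4. Property $(*)$ holds.

The first fails with probability at most $m/(2y)+mN/y^2$, by Markov's and Kolmogorov's inequalities. The second fails with probability at most $2mW/y^2$, by stationarity and (7). The third fails with probability at most $6mN/y^2$, by (11). Proposition 5 covers the fourth.

So all four hold with probability at least $1-CmT/y^2$. We work on their intersection in the rest of Steps 1–3.

For $0\le i\le N$ we have $0<a_i\le3W$ and $b_i-S_i=a_0-\zeta_i$. Therefore
$$
|b_i-S_i|\le y,\qquad |b_i-i|\le2y. \tag{12}
$$
No other index has $b_i\in(0,W]$. This is clear for $i<0$. For $i>N$, event 2 would give $N-y<a_i\le W+y$, which is impossible. Thus (12) yields
$$
|I'-\ell_\Xi|\le2y\ \text{ on }[0,W],\qquad I(0)=0,\qquad I'(0)\le2y. \tag{13}
$$
The function $F^{-1}$ is nondecreasing, and infinite on $(1,\infty)$. So $(*)$ yields
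$$
|\ell_\Xi-\ell_\Pi|\le y\ \text{ on }[0,W]. \tag{14}
$$
Finally, event 1 yields
$$
Q(t)=A(t)-I(t),\qquad |A(t)-t|\le y+1\le2y\qquad(0\le t\le T). \tag{15}
$$

### Step 2: the graphs of $I$ and $I'$ are close

Let $(J,J')$ be either $(I,I')$ or $(I',I)$, and let $(e_k,e'_k)$ be the corresponding completion times. Fix $t\ge0$ and put $i=J(t)$. We claim that
$$
|J'(t')-i|\le6y\quad\text{for some }t'\in[t-y,t+y]. \tag{16}
$$

By (12), $J'(t-y)\le i\le J'(t+y)$. If (16) fails, there is therefore a time $\tau\in(t-y,t+y]$ with
$$
J'(\tau-)<i-6y,\qquad j:=J'(\tau)>i+6y.
$$
In particular $i>6y$, and
$$
e_i\le t<e_j,\qquad e'_j=\tau\le e'_k\quad\text{for }i-6y\le k\le N. \tag{17}
$$
We show that $(i,j)$ is critical.

By (17), $D_i$ and $D_j$ are finite, and $e_j-e_i>0\ge e'_j-e'_i$. These two differences differ by $|\zeta_i-\zeta_j|$, and one of them is $c_j-c_i$. So $|c_j-c_i|\le\eta_i+\eta_j$.

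Now let $k\in[i-6y,i-5y]$. By (12) and (17),
$$
c_k\ge\tau-y,\qquad c_i\le t+y<\tau+2y,\qquad c_j\le\tau+y.
$$
Event 1 gives $S_k\le S_i-3y<S_j-3y$. Subtracting, we obtain $D_k>D_i\vee D_j$, and hence $U_k>U_i\vee U_j$.

Thus $(i,j)$ is critical, contrary to event 3. This proves (16).

If the time $t'$ in (16) is negative, it can be replaced by $0$, because $0\le J'(t')\le J'(0)\le2y$. So Lemma 9 applies to $I$ and $I'$ with $z=7y$. It gives a homeomorphism $\theta$ with
$$
|\theta(t)-t|+|I(t)-I'(\theta(t))|\le42y\qquad(t\ge0). \tag{18}
$$

### Step 3: the bound for moderate $y$

For $t\le T$ we have $\theta(t)\le43T\le W$. By (13), (14), (15) and (18),
$$
|Q(t)-X_F(\theta(t))|\le|A(t)-t|+|t-\theta(t)|+|I(t)-I'(\theta(t))|+3y\le47y.
$$
Hence $d_T(Q,X_F)\le89y$ on the good event. We have proved that
$$
\mathbb P\big(d_T(Q,X_F)>89y\big)\le CmT/y^2\qquad\text{for integers }1\le y\le T. \tag{19}
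$$

### Step 4: the remaining values of $y$

The identity time change gives $d_T(Q,X_F)\le A(T)\vee T$. Also $\mathbb Ee^{-\lambda\xi_1}\le e^{-\lambda+m\lambda^2/2}$ for $\lambda\ge0$. For an integer $y\ge2T$, Chernoff's bound with $\lambda=1/(2m)$ gives
$$
\mathbb P\big(d_T(Q,X_F)>y\big)\le\mathbb P(S_y\le y/2)\le e^{-y/(8m)}\le\frac{128m^2}{y^2}\le\frac{128mT}{y^2}.
$$
The coupling does not depend on $y$, and (3) is trivial for $y<89$ when $C$ is large. Rounding $y$ in (19) and in the last display now proves (3) for all $y>0$. Integrating $1\wedge CmT/y^2$ over $y$ gives the bound on the mean. ∎

## 5. Optimality and the exponential case

### Proof of Theorem 3(b)

Since $X_F(s)\le s$ for all $s$, every coupling satisfies $d_T(Q,X_F)\ge(Q(T)-T)^+$. Take service times identically equal to $2T$. Then $Q(T)=A(T)$, so
$$
w(T)\ge\mathbb E(A(T)-T)^+.
$$
If $\sigma<\infty$, the renewal central limit theorem and Fatou's lemma give the claim.

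Let $\sigma=\infty$. Wald's identity gives $\mathbb EA(T)\ge T-1$, so
$$
2\,\mathbb E(A(T)-T)^+\ge\mathbb E|A(T)-T|-1.
$$
It suffices to show that $\mathbb P(|A(T)-T|\le K\sqrt T)\to0$ for every $K>0$.

On that event, $S_k\le T<S_{k'}$, where $k=\lfloor T-K\sqrt T\rfloor$ and $k'=\lfloor T+K\sqrt T\rfloor+1$. By the law of large numbers, $S_{k'}-S_k\le3K\sqrt T$ with probability tending to one. It remains to bound $\mathbb P(T-3K\sqrt T<S_k\le T)$.

Fix a large $b$. Condition on the indices $i\le k$ with $\xi_i>b$, and on the values of those $\xi_i$. The other summands are i.i.d., and their number is asymptotic to $T\,\mathbb P(\xi_1\le b)$. The central limit theorem for these summands gives
$$
\limsup_{T\to\infty}\mathbb P\big(T-3K\sqrt T<S_k\le T\big)\le\frac{3K}{\sqrt{2\pi v_b}},\qquad v_b=\mathbb P(\xi_1\le b)\operatorname{Var}(\xi_1\mid\xi_1\le b).
$$
Since $v_b\to\infty$ as $b\to\infty$, the proof is complete. ∎

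### Proof of Proposition 4

Take a unit-rate Poisson process of points $(s,v)\in(0,\infty)^2$, independent of the arrivals and of $x_0$. Let customer $i$ complete service at the first scaled time $v\ge S_i/n$ at which there is a point with $s\in((i-1)/n,i/n]$. In unscaled time this gives independent exponential service times with mean $n^2$. Moreover,
$$
\bar Q_n(t)=\bar A_n(t)-\sup\{\lceil ns\rceil/n:\ v\le t,\ s\le\bar A_n(v)\}.
$$
From the same points define
$$
X(t)=x_0+t-\sup\{s:\ v\le t,\ s\le x_0+v\}.
$$
The area-preserving substitution $v=(s-x_0)^++u$ in (1) shows that $X$ is the FM process.

Up to time $T$, the two regions of admissible points differ by a set of area at most $T\varepsilon_n$. If that set contains no Poisson point, then $\sup_{t\le T}|\bar Q_n(t)-X(t)|\le\varepsilon_n+1/n$. This proves the inequality.

Now take renewal arrivals with $0<\sigma<\infty$, and $x_0=0$. With the stopping time $\tau=A(nT)+1$,
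$$
n\varepsilon_n\le1+\max_{k\le\tau}|S_k-k|.
$$
By Doob's inequality, Wald's second identity and (6), this maximum has second moment at most $4\sigma^2(nT+m)$. Hence $\mathbb E\varepsilon_n=O(n^{-1/2})$, which gives the upper bound.

For the lower bound, condition on the arrivals. The probability that no service ends by time $nT$ is at least $\exp(-TA(nT)/n)$. So
$$
\mathbb P\big(\bar Q_n(T)\ge T+n^{-1/2}\big)\ge e^{-2T^2}\,\mathbb P\big(nT+\sqrt n\le A(nT)\le2nT\big).
$$
The right side has a positive limit, by the renewal central limit theorem. Since $X(T)\le T$, every coupling has expected error at least a constant multiple of $n^{-1/2}=\rho^{-1/4}$. ∎
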